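\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Rigidity of coupled dynamical systems with multiple delays: One timetrace determines the network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we ask when two networks of delay coupled systems have the same dynamics. Shifting the nodes independently in time is known to change the delays while preserving the timetrace of each node. We prove a converse. Consider a generic analytic network on a strongly connected graph, start it from a generic history, and record one scalar variable of one node. No analytic network of smaller dimension reproduces this single record. Suppose that a network of the same dimension, with at least as many nodes and with nonresonant delays, reproduces it. Then it has the same graph, the same nonlinearities up to coordinate changes in the nodes, and the same delays up to componentwise timeshifts. Nothing about the hidden part of the network is assumed to be known, and no inputs are applied. The nonresonance condition admits almost all delays as well as identical delays, and it cannot be omitted. As a consequence, the delay sums along cycles are complete invariants of a nonresonant delay distribution.
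\end{abstract}

\section{Introduction}

Networks with delayed connections serve as models for neural circuits, coupled lasers and gene regulation. In an experiment one rarely has access to all of their nodes. Often a single quantity is recorded, such as a membrane potential or a light intensity, while the number of participating units, their wiring and their transmission times are unknown. It is therefore a basic problem to decide which different networks give rise to the same observations.

One mechanism is well understood. L\"ucken, Pade and Knauer \cite{LPK} studied the componentwise timeshift transformation (CTT), which resets the clock of each node separately; see also \cite{LPKY}. It had been used for rings in \cite{BA,MS}, and it is the continuous analogue of the retiming of circuits \cite{LS}. They showed that the CTT preserves invariant sets and their stability, and that two delay distributions are related by a CTT exactly if their delay sums along all cycles agree. Hence at most $C=L-N+1$ delay parameters matter in a network with $N$ nodes and $L$ links. Methods for finding convenient timeshifts were developed in \cite{WS,WUS}. These results give a sufficient condition for two networks to behave alike. They leave open whether there are other mechanisms, which might also change the graph or the nonlinearities.

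The results known to us in the converse direction prescribe much of the structure. Verduyn Lunel \cite{VL} treats the parameters of linear delay equations. Anguelova and Wennberg \cite{AW1,AW2} give rank criteria for the identifiability of the delays in a given nonlinear model. Joly \cite{Joly} proves generic observability properties of one node in a network of ordinary differential equations. Vizuete and Hendrickx \cite{VH} identify the nonlinearities of a discrete time network with memory, if its graph is known and all nodes are excited. Boussard et al.\ \cite{BDS} recover the graph and the drift of a stochastic delay equation, if all variables are observed and the possible delays are known. Hegger et al.\ \cite{HBKG} reconstruct systems with one delayed feedback loop numerically from a scalar time series. For linear networks, measurements of this kind do not determine the graph in general \cite{GW}. Finally, we mention the uniqueness theorems for minimal realizations of control systems \cite{Sus} and for neural networks with a fixed sigmoid \cite{AS,Fef}. They are close in spirit to our result, but they use the full input-output map of a system without delays.

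Let us illustrate the problem with a unidirectional ring of scalar nodes,
\begin{equation}\label{eq:ring}
\dot x_j(t)=f_j\big(x_j(t),x_{j-1}(t-\tau_{j-1})\big),\qquad j \bmod N .
\end{equation}
Because of the CTT, the function $x_1(t)$ can reveal no more about the delays than the roundtrip time $\tau_1+\dots+\tau_N$. Does it reveal that much? Does it tell us that there are $N$ nodes, that they form a ring, and what the functions $f_j$ are? We show that generically all of these questions have a positive answer, for rings and for every other strongly connected graph. A single solution suffices, and the competing model may have arbitrary analytic nonlinearities. The delays are essential for this. An analytic signal, such as a periodic solution of an analytic ordinary differential equation, can be read off a clock $\dot y=1$ by a suitable measurement function.

The proof regards the values of the nodes at different times as separate variables. This unfolds the network into an infinite acyclic system of ordinary differential equations; compare the unfolded digraph in \cite{VH}. Any second model of the same signal yields a map of finite range between the two unfolded systems, and we show that this map acts node by node. Several of our tools have classical sources. Counting Taylor coefficients to rule out functional identities goes back to Hilbert and Ostrowski \cite{Ost}. Lemma~\ref{lem:count} is a form of the principle that generic overdetermined linear equations have no nonzero solutions, cf.\ \cite[Sec.~2.3.8]{Gro}. One-forms are a standard device in the observability of delay systems \cite{Xia,AW1}, and the independence of many copies of a system under a common input is the theme of ensemble controllability \cite{ABS}.

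In Sec.~\ref{sec:setup} we fix the notation and in Sec.~\ref{sec:class} we state the classification. The unfolded network is studied in Sec.~\ref{sec:unfold}, and the main theorem is proved in Sec.~\ref{sec:rec}. In Sec.~\ref{sec:gen} we show that our hypotheses hold generically.

\section{Delay coupled networks and their timetraces}\label{sec:setup}

A \emph{network} $\Sigma$ has nodes $j=1,\dots,N$ with states $x_j\in\R^{n_j}$ and a finite set of directed links. A link $\ell$ has a source $s(\ell)$, a target $t(\ell)$ and a delay $\tau(\ell)>0$. Loops are allowed, and so are parallel links with different delays. With $I_j=\{\ell: t(\ell)=j\}$, the dynamics is
\begin{equation}\label{eq:net}
\dot x_j(t)=f_j\big(x_j(t),u_j(t)\big),\qquad u_j(t)=\big(x_{s(\ell)}(t-\tau(\ell))\big)_{\ell\in I_j}.
\end{equation}
Each $f_j$ is real analytic on the whole Euclidean space and actually depends on the argument of each $\ell\in I_j$. The dependence of a node on its own present state is not counted as a link. We call $n=\sum_j n_j$ the \emph{dimension} of $\Sigma$. Systems with some vanishing delays can be brought to this form by merging the nodes on instantaneous directed cycles and applying a small CTT.

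The network is \emph{strongly connected} if any node can be reached from any node, including itself, by a directed walk with at least one link. The \emph{history} of a solution $x:[-r,\infty)\to\R^n$, $r=\max_\ell\tau(\ell)$, is its restriction to $[-r,0]$. The recorded quantity is the first scalar variable $x_1^1(t)$ of node $1$.

Many models have pairwise interactions, and we want genericity to make sense within that class too. To this end we partition each $I_j$ into nonempty \emph{groups} $A$ and write
\begin{equation}\label{eq:groups}
f_j(x,u)=\sum_A f_A(x,u_A),\qquad u_A=(u_\ell)_{\ell\in A},
\end{equation}
with analytic terms $f_A$. One group per node gives the general form \eqref{eq:net}. One group per link gives pairwise coupling. The \emph{defect} of a finite family of real numbers is its size minus the transcendence degree over $\Q$ of the field it generates.

\begin{definition}\label{def:generic}
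A network is generic if it has a representation \eqref{eq:groups} with the following property. For every finite set of pairs $(A,z)$, consider all Taylor coefficients of all components of the terms $f_A$ at the respective points $z$. Then the finite subfamilies of these coefficients have bounded defect.
\end{definition}

This condition does not involve the delays.

\begin{definition}\label{def:rough}
A history $\varphi\in C([-r,0];\R^n)$ is rough if there are no distinct pairs $(i_0,\theta_0),\dots,(i_a,\theta_a)$, $a\ge0$, and no constant $\Lambda$ such that the scalar functions $\varphi_k(t)=\varphi^{i_k}(t+\theta_k)$ satisfy
\begin{equation}\label{eq:rough}
|\varphi_0(t)-\varphi_0(t')|\le\Lambda\Big(|t-t'|+\sum_{k=1}^a|\varphi_k(t)-\varphi_k(t')|\Big)
\end{equation}
for all $t,t'$ in some open interval.
\end{definition}

By Theorem~\ref{thm:gen} below, almost every small analytic perturbation of any given terms $f_A$ is generic, and the rough histories form a residual set.

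\begin{definition}
A link $\ell$ is a shortcut if some directed walk from $s(\ell)$ to $t(\ell)$ with at least two links has total delay $\tau(\ell)$. The delays are nonresonant if there is no shortcut.
\end{definition}

Nonresonance is preserved by CTTs. On a fixed graph, it fails only on a locally finite union of hyperplanes in $(0,\infty)^L$. It holds whenever $\max\tau<2\min\tau$, in particular for identical delays.

\section{Classification by a single timetrace}\label{sec:class}

\subsection{Main results}

For a second network $\tilde\Sigma$ we denote the states by $y_k$ and the right hand sides by $g_k$. Its other data carry a tilde.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be generic and strongly connected, and let $x$ be a solution with rough history. Let $\tilde\Sigma$ be any network, $y$ a solution of $\tilde\Sigma$ and $\mu$ an analytic function, such that
\begin{equation}\label{eq:trace}
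x_1^1(t)=\mu(y_1(t))\quad\text{for all large }t.
\end{equation}
Then the following statements hold.

\emph{(i)} $\tilde n\ge n$.

\emph{(ii)} Assume that $\tilde n=n$, $\tilde N\ge N$, and that the delays of $\tilde\Sigma$ are nonresonant. Then $\tilde N=N$. After relabeling the nodes and links of $\tilde\Sigma$, the two networks have the same graph and the same node dimensions, and there are timeshifts $\eta_j$ with
\begin{equation}\label{eq:ctt}
\tilde\tau(\ell)=\tau(\ell)-\eta_{t(\ell)}+\eta_{s(\ell)}\quad\text{for all links }\ell.
\end{equation}
Moreover, for every compact interval $J$ of sufficiently late times there are analytic local diffeomorphisms $h_j$, defined on connected neighborhoods of the curves $y_j(J)$, such that $h_j(y_j(t))=x_j(t+\eta_j)$ on $J$ and, identically on these neighborhoods,
\begin{equation}\label{eq:conj}
h_j'(y)\,g_j\big(y,(y_\ell)_{\ell\in I_j}\big)=f_j\big(h_j(y),(h_{s(\ell)}(y_\ell))_{\ell\in I_j}\big).
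\end{equation}
\end{theorem}

If the nodes of $\tilde\Sigma$ are scalar, then $\tilde N\ge N$ follows from $\tilde n=n$. The proof is given in Sec.~\ref{sec:rec}. Let us first draw two consequences, in which we assume that all solutions exist for all positive times.

Two networks have \emph{the same timetraces} if for each solution of either one there is a solution of the other with $x_1^1(t)=y_1^1(t+c)$ for some $c$ and all large $t$. Networks related by a CTT have this property.

\begin{theorem}\label{thm:class}
Let two generic, strongly connected networks with nonresonant delays have the same timetraces. Then, up to relabeling, they have the same graph and node dimensions, their delays are related by a CTT, and their nonlinearities are locally related by \eqref{eq:conj}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(i), used in both directions, gives $\tilde n=n$. By symmetry we may assume $\tilde N\ge N$. Now apply Theorem~\ref{thm:main}(ii).
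\end{proof}

The second consequence concerns the situation of \cite{LPK}, where only the delays vary. Recall that the delay sum of a cycle of the underlying undirected graph counts each delay with the sign given by the direction of its link.

\begin{theorem}\label{thm:delays}
Fix a strongly connected graph and generic functions $f_j$. For two delay distributions $\tau$ and $\tilde\tau$, with $\tilde\tau$ nonresonant, the following statements are equivalent.

\emph{(i)} All cycles have the same delay sums for $\tau$ and $\tilde\tau$.

\emph{(ii)} The two networks have the same timetraces.

\emph{(iii)} Some solution for $\tau$ with rough history and some solution for $\tilde\tau$ satisfy $x_1^1(t)=y_1^1(t+c)$ for some $c$ and all large $t$.
\end{theorem}

\begin{proof}
By \cite[Lemma~2]{LPK}, (i) is equivalent to \eqref{eq:ctt}. The substitution $y_j(t)=x_j(t+\eta_j)$ gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds because rough histories exist. If (iii) holds, Theorem~\ref{thm:main} yields \eqref{eq:ctt} and \eqref{eq:conj} after a relabeling. Since $g=f$, Lemma~\ref{lem:local}(iii) below shows that this relabeling fixes all nodes and links.
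\end{proof}

Thus the space of delay distributions which can be told apart at one node has exactly the dimension $C=L-N+1$.

\subsection{Role of the hypotheses}

None of the following four assumptions can be deleted from Theorem~\ref{thm:main}.

\emph{Genericity.} For the ring $\dot x_1=-x_1+x_2(t-1)$, $\dot x_2=-x_2+x_1(t-1)$, the variables $y_1=x_1$, $y_2=x_2+2x_1$ obey a nonresonant network with two additional loops.

\emph{Roughness.} The timetrace of an equilibrium is reproduced by $\dot y=0$.

\emph{Nonresonance.} In \eqref{eq:ring} with $N=2$, put $y_1=x_1$ and $y_2(t)=x_2(t)+x_1(t-\theta)$ with any $\theta>0$. These variables obey a network with two scalar nodes. It has a loop of delay $\theta+\tau_2$ at node $1$, which is a shortcut.

\emph{The inequality $\tilde N\ge N$.} A network with identical delays can be regarded as one node of dimension $n$ with one loop.

\section{The unfolded network}\label{sec:unfold}

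Throughout this section and the next, $\Sigma$ is generic and strongly connected.

\subsection{Identities which generic networks do not satisfy}

\begin{lemma}\label{lem:local}
The following statements hold for every node $j$.

\emph{(i)} The map $u\mapsto f_j(\cdot,u)$ is injective, and $\partial_uf_j(\cdot,u)\xi\not\equiv0$ for all $u$ and all $\xi\ne0$. Also, $f_j(x,\cdot)\not\equiv0$ for all $x$.

\emph{(ii)} If $\alpha$ and $\beta$ are analytic curves with $\alpha'(0)\ne0$ and $\beta'(0)\ne0$, then $f_j(\alpha(s),\beta(s'))$ is not a finite sum of products of an analytic function of $s$ and an analytic function of $s'$.

\emph{(iii)} If germs of analytic diffeomorphisms $h$ and $U$ satisfy $h'(x)f_j(x,u)=f_i(h(x),U(u))$, then $i=j$, and $h$ and $U$ are the identity.
\end{lemma}

\begin{proof}
In each case a violation produces families of unbounded defect.

Ad (i): Suppose $f_j(\cdot,u)=f_j(\cdot,u')$ with $u_A\ne u_A'$. Differentiation in $x$ expresses all coefficients $\partial_x^\nu f_A(x,u_A)$ by coefficients which belong to other pairs. Suppose $\partial_uf_j(\cdot,u)\xi\equiv0$, and let $\xi^i\ne0$ be an entry in the group $A$. Then all $\partial_x^\nu\partial_{u^i}f_A(x,u_A)$ are expressed by $\xi$ and the remaining coefficients. If $f_j(x,\cdot)\equiv0$, infinitely many coefficients vanish.

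Ad (ii): Choose $A$ with $\beta_A'(0)\ne0$, so that $(\alpha,\beta_A)$ is an immersion. Compare Taylor coefficients up to order $k$ in the supposed identity. We get $(k+1)(k+2)/2$ independent linear equations for the coefficients of a component of $f_A$. These equations are defined over the field generated by the coefficients of the other terms and by $O(k)$ coefficients of functions of one variable. The defect is thus at least $k^2/2-O(k)$.

Ad (iii): Let the germs be based at $(x,u)$ and suppose $(i,h(x))\ne(j,x)$. Choose a group $A$ of node $i$, let $m$ be the number of scalar arguments of $f_A$, and freeze the inputs of $f_i$ outside $A$. The identity then expresses $f_A$ by $f_j$, by $h$, by the restriction of $U^{-1}$, and by a function of the state alone. The last three have fewer than $m$ arguments. Hence the coefficients of $f_A$ of order at most $k$, of which there are at least $k^m/m!$, lie in a field generated by coefficients belonging to other pairs and by $O(k^{m-1})$ further numbers. This is impossible, so $i=j$ and $h(x)=x$. The same applies at all nearby base points. Thus $h$ is the identity, and by (i) so is $U$.
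\end{proof}

Elements of a differential field of characteristic zero are \emph{differentially independent} if they and all their derivatives are algebraically independent over $\Q$. We use the standard fact that a differential field generated by $m$ elements contains no $m+1$ differentially independent ones \cite[Ch.~II]{Kol}.

\begin{lemma}\label{lem:count}
Let $\xi_\kappa$, $\kappa\in P$, be finitely many nonzero elements of a differential field. Suppose they satisfy a set of equations, each with a left side $0$ or $\pm\dot\xi_\sigma$, $\sigma\in P$, and with a right side that is a nonempty sum of terms $a\,\xi_\kappa$, $\kappa\in P$. Suppose that the coefficients $a$ of all these terms form a differentially independent family. Then there are at most $|P|$ equations.
\end{lemma}

\begin{proof}
Solve each equation for one of its coefficients. If there are $m$ coefficients and $e$ equations, then all coefficients lie in a differential field with $m-e+|P|$ generators.
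\end{proof}

\subsection{Finite assemblies of nodes}

An \emph{assembly} consists of finitely many \emph{inner sites} and \emph{input sites}. Each site $v$ has a type $j(v)\in\{1,\dots,N\}$ and a state $x_v\in\R^{n_{j(v)}}$. An inner site has one \emph{parent} of type $s(\ell)$ for each $\ell\in I_{j(v)}$. These parents are distinct, and the parent relation has no cycles. Let $u_v$ list the states of the parents of $v$. We consider the ordinary differential equation
\begin{equation}\label{eq:assembly}
\dot x_v=f_v:=f_{j(v)}(x_v,u_v)\quad(v\text{ inner}),
\end{equation}
with constant states at the input sites. A state of the assembly is \emph{admissible} if $f_v\ne0$ for all inner $v$ and the pairs $(A,(x_v,u_{v,A}))$ are all distinct.

For a scalar variable $x^\sigma$ of an inner site $v$, let $f^\sigma$ be the corresponding component of $f_v$. The \emph{Jacobian entries} are the functions $a_{\sigma\kappa}=\partial f^\sigma/\partial x^\kappa$, where $x^\kappa$ belongs to $v$ or to a parent of $v$.

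\begin{lemma}\label{lem:assembly}
\emph{(i)} Along a solution of \eqref{eq:assembly} with admissible initial state, the Jacobian entries are differentially independent functions of time.

\emph{(ii)} Let $Z$ be a connected analytic submanifold of the state space of the inner sites, and let $O$ be an open set of input states. If the vector field \eqref{eq:assembly} is tangent to $Z$ for all inputs in $O$, and $Z\times O$ contains an admissible state, then $Z$ is open.
\end{lemma}

\begin{proof}
Ad (i): Write $z(t)=(x_v(t),u_{v,A}(t))$, so $\dot z(0)\ne0$. It suffices to treat the entries of all the matrices $f_A'(z(t))$, since the Jacobian entries are sums of disjoint nonempty sets of them. Let $b$ be the number of these entries. Let $E_i$ be the field generated by the initial state and by the Taylor coefficients of order at most $i$ at all the pairs $(A,z(0))$. By \eqref{eq:assembly}, the entries of $z^{(i+1)}(0)$ lie in $E_i$. Therefore
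\[
\frac{d^i}{dt^i}f_A'(z(t))\Big|_{t=0}=f_A^{(i+1)}(z(0))\,[\dot z(0),\dots,\dot z(0),\,\cdot\,]+(\text{terms in }E_i).
\]
The contraction on the right maps the symmetric tensors onto all matrices. So, as generators of $E_{i+1}$ over $E_i$, we may replace $b$ of the coefficients of order $i+1$ by the $b$ derivatives on the left. By Definition~\ref{def:generic}, the derivatives of order at most $k$ at $t=0$ then have transcendence degree at least $bk-O(1)$. A differential relation among the entries would bound this degree by $(b-1)k+O(1)$.

Ad (ii): Otherwise take a solution through an admissible state, and transport a nonzero covector normal to $Z$ by the adjoint variational equation. The result $\psi(t)$ stays normal to $Z$. The derivatives of the vector field with respect to the inputs are tangent to $Z$, so $\psi$ annihilates them. If we put $\psi_\kappa=0$ for the input variables, we thus have
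\[
-\dot\psi_\kappa=\sum_\sigma a_{\sigma\kappa}\psi_\sigma
\]
for all variables $x^\kappa$ of the assembly. Let $P=\{\sigma:\psi_\sigma\not\equiv0\}$. Among the sites with a variable in $P$, choose one whose parents have none. The equations for $\kappa\in P$, together with the equation for one variable of such a parent, contradict (i) and Lemma~\ref{lem:count}.
\end{proof}

\subsection{Definition of the unfolding}

Let $d_j$ be the least total delay of a directed walk from $j$ to node $1$, with $d_1=0$. The CTT $\hat x_j(t)=x_j(t-d_j)$ leads to the \emph{normalized delays}
\[
\hat\tau(\ell)=\tau(\ell)+d_{t(\ell)}-d_{s(\ell)}\ge0 .
\]
Let $\Gamma\subset\R$ be the group generated by a finite set which contains all $\hat\tau(\ell)$. All \emph{distances} in $\Gamma$ refer to the word metric of this set. We write $B_\rho$ for the ball of radius $\rho$ around $0$. Since $\Gamma$ is abelian, $|B_\rho|$ grows at most polynomially.

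A \emph{site} of the unfolded network is a pair $v=(j,\theta)$ with $\theta\in\Gamma$. It has the type $j$, the \emph{cell} $\theta$, the \emph{height} $\hgt(v)=\theta-d_j$ and the dimension $\dim v=n_j$. The dimension of a set of sites is the sum of their dimensions, and the distance of two sites is that of their cells. The parent of $v$ along $\ell\in I_j$ is $(s(\ell),\theta-\hat\tau(\ell))$. It has distance at most $1$ from $v$ and height $\hgt(v)-\tau(\ell)$. We write $p\prec v$ if $p$ is an ancestor of $v$, and $\down S$ for the set of all sites $p\preceq v$, $v\in S$. The normalization has the effect that
\begin{equation}\label{eq:cell}
\text{the cell of $v$ is the least $\theta$ with }v\preceq(1,\theta),
\end{equation}
and the minimum is attained by a path with fewer than $N$ links.

For a solution of \eqref{eq:net}, the functions $x_v(t)=x_j(t+\hgt(v))$ satisfy $\dot x_v=f_v$ as long as $t+\hgt(v)>0$. We also regard the $x_v$ as independent variables. On analytic functions of finitely many of them we have the derivation $D=\sum_\sigma f^\sigma\partial/\partial x^\sigma$.

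\subsection{Independence and observability}

A finite family of continuous functions on an interval is called \emph{free} if no nonzero analytic function on a connected open set vanishes along a subarc of the curve which the family describes. A \emph{hull} of a curve is a connected analytic submanifold $M$ which contains a subarc and has the least possible dimension. When we choose a hull, we always pass to that subarc. The following property will be used repeatedly:
\begin{equation}\label{eq:hull}
\begin{minipage}{0.8\textwidth}
an analytic function on a connected open part of $M$ which vanishes along a subarc vanishes identically.
\end{minipage}
\end{equation}
Indeed, otherwise take local coordinates and the largest $k$ such that all derivatives of order at most $k$ vanish along the subarc. One of them has a nonzero gradient at a point of the subarc, and its zero set contradicts the minimality of $M$. For the same reason a family is free if its hull is open.

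\begin{lemma}\label{lem:free}
Let $x$ have a rough history and let $F$ be a finite set of sites. Then $(x_v(t))_{v\in F}$ is free on every interval on which all $t+\hgt(v)$, $v\in F$, are positive.
\end{lemma}

\begin{proof}
Let a subinterval be given. We shrink it and enlarge $F$ until each $t+\hgt(v)$, $v\in F$, has constant nonzero sign and $F$ contains all parents of its positive sites. This requires finitely many sites because the delays are positive. Now $F$ is an assembly. Its inner sites are the positive ones, and its input sites carry pieces of the history. We show by induction on the number of inner sites that every hull $M$ of such an assembly is open.

Let an analytic function $\phi$ vanish on $M$ near a point of the curve. Its derivative with respect to an input variable vanishes along the curve. Otherwise the implicit function theorem would give \eqref{eq:rough}, since the inner variables are $C^1$ in $t$. By \eqref{eq:hull}, all input directions are tangent to $M$. So locally $M=Z\times O$ with $O$ open. This settles the case without inner sites. If $\phi$ vanishes on $Z$, then $D\phi$ vanishes along the curve and hence on $M$. Thus the vector field is tangent to $Z$.

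By Lemma~\ref{lem:assembly}(ii), it remains to find an admissible state on the curve. If we remove a maximal inner site from $F$, the remaining family is free by induction, and it contains all parents of the inner sites of $F$. Different sites of the same type have different parents along each link. Hence the pairs $(A,(x_v,u_{v,A}))$ are distinct for an open dense set of times. If $f_v$ vanished on an interval, $x_v$ would be constant there, and the freeness of $u_v$ would give $f_{j(v)}(x_v,\cdot)\equiv0$. This is excluded by Lemma~\ref{lem:local}(i).
\end{proof}

Let $\mathcal K$ be the field of quotients of the globally defined analytic functions of finitely many $x_v$. Let $o_\theta$ be the first scalar variable of the site $(1,\theta)$.

\begin{lemma}\label{lem:obs}
\emph{(i)} Every differential $dx^\sigma$ is a finite $\mathcal K$-linear combination of the forms $dD^io_\theta$, where $i\ge0$ and $\theta\in\Gamma$.

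\emph{(ii)} Let $p$ be a parent of $v$ and let $c\in\R$. Then the components of $dx_p$ are finite $\mathcal K$-linear combinations of the components of $dD^ix_v$, $i\ge0$, and of $dx_{v'}$, $\hgt(v')<c$.
\end{lemma}

\begin{proof}
The Jacobian entries are differentially independent in $(\mathcal K,D)$. Indeed, a relation would involve only finitely many sites, and it would contradict Lemma~\ref{lem:assembly}(i) for a sufficiently large assembly.

Let $\Omega$ be the $\mathcal K$-vector space with basis $(dx^\sigma)$. We extend $D$ to $\Omega$ by $D(a\,dx^\sigma)=(Da)\,dx^\sigma+a\,df^\sigma$, so that $D$ commutes with $d$. In both cases the span $\Omega'$ of the listed forms is invariant under $D$. Hence $D$ acts on $\Omega/\Omega'$, and it extends to a derivation of the quotient field of the symmetric algebra of $\Omega/\Omega'$. In this differential field the classes $\xi_\sigma$ of the $dx^\sigma$ satisfy
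\begin{equation}\label{eq:var}
D\xi_\sigma=\sum_\kappa a_{\sigma\kappa}\xi_\kappa .
\end{equation}

Ad (i): The set $P=\{\sigma:\xi_\sigma\ne0\}$ is invariant under translations by $\Gamma$. So it consists of all translates of $k$ of the $n$ scalar variables, and the recorded variable is not one of them. Suppose $k\ge1$. By strong connectivity, some variable outside $P$ has a variable from $P$ on the right side of its equation \eqref{eq:var}. Together with the equations of the variables in $P$, this gives $k+1$ equations per cell. The equations of the cells in $B_\rho$ involve only unknowns in $B_{\rho+1}$. Lemma~\ref{lem:count} yields $(k+1)|B_\rho|\le k|B_{\rho+1}|$ for all $\rho$, which contradicts polynomial growth.

Ad (ii): Let $P$ be the set of variables with $\xi_\sigma\ne0$ which belong to ancestors of $v$. It is finite, since their heights are at least $c$. If $P$ contains a variable of $p$, then the equations \eqref{eq:var} for $\sigma\in P$ and for one variable of $v$ contradict Lemma~\ref{lem:count}.
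\end{proof}

\section{Reconstruction of the network}\label{sec:rec}

In this section we prove Theorem~\ref{thm:main}. We first delete from $\tilde\Sigma$ all nodes from which node $1$ cannot be reached. This does not affect \eqref{eq:trace}. Once claim (i) is proved for the remaining network, it follows that nothing was deleted in the case $\tilde n=n$.

We unfold both networks over the group $\Gamma$ generated by the normalized delays of both, and we speak of $x$-sites and $y$-sites. The derivation of $\tilde\Sigma$ is $\tilde D$. All constants below depend only on the two networks. Analytic functions on a connected manifold are called \emph{independent} if the differentials of their components are linearly independent at generic points.

\subsection{Comparison of the two unfoldings}

Fix a radius $\rho_*$ and an interval $J$ of times which are late enough for the finitely many differentiations below. By Lemma~\ref{lem:obs}(i) and the rank theorem, $x_v$ is locally an analytic function of finitely many $D^io_\theta$, away from the zero set of a nonzero analytic function. By translation invariance, the orders $i$ and the distances of the cells $\theta$ from $v$ are bounded uniformly in $v$. By Lemma~\ref{lem:free}, the solution avoids the zero set for an open dense set of times. By \eqref{eq:trace}, along the solutions we have $D^io_\theta=\tilde D^i\mu(y_{(1,\theta)})$.

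Hence there is a constant $R$, independent of $\rho_*$ and $J$, such that after shrinking $J$
\begin{equation}\label{eq:K}
x_v(t)=K_v(y(t)),\qquad t\in J,
\end{equation}
for all $x$-sites $v$ in $B_{\rho_*}$. Here $K_v$ is an analytic function of the states $y_w$ of the $y$-sites within distance $R$ of $v$. We may assume that all $K_v$ are defined on one product of balls. Let $S(v)$ be the set of $y$-sites on which $K_v$ actually depends.

Inside this product, choose a hull $M$ of the curve formed by the $y_w(t)$ with $w$ in $B_{\rho_*+R}$. \emph{The functions $K_v$ are independent on $M$.} To see this, note that by \eqref{eq:hull} the curve contains a point at which $(K_v)$ has maximal rank on $M$. The image of a neighborhood is a submanifold which contains a subarc of $(x_v(t))$. By Lemma~\ref{lem:free} it is open.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The independence gives $n|B_{\rho_*}|\le\tilde n|B_{\rho_*+R}|$ for every $\rho_*$. If $\tilde n<n$, this contradicts polynomial growth.
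\end{proof}

From now on we assume the hypotheses of claim (ii). The main difficulty is that nothing is known about the solution $y$. In particular, it need not be free. For a set $W$ of $y$-sites, let $\Delta(W)$ be $\dim W$ minus the generic rank of $(y_w)_{w\in W}$ on $M$. This number is nonnegative, monotone in $W$ and superadditive on disjoint sets. If $\Delta(W)=0$, then $(y_w(t))_{w\in W}$ is free by \eqref{eq:hull}.

We call a cell $\theta$ \emph{regular} if $\Delta=0$ for the set of $y$-sites within distance $R_1$ of $\theta$. The constant $R_1$ will be chosen in Lemma~\ref{lem:regular}. Here and below we consider only cells which are far enough from the boundary of $B_{\rho_*}$. If $\theta$ is regular, then differentiation of \eqref{eq:K} and freeness give the identities
\begin{equation}\label{eq:factor}
\tilde DK_v=f_{j(v)}\big(K_v,(K_p)_{p\text{ parent of }v}\big)
\end{equation}
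for all $v$ within distance $R_1-R-1$ of $\theta$.

\subsection{Construction of a correspondence between the sites}

\begin{lemma}\label{lem:regular}
If $R_1$ is large enough, the following statements hold.

\emph{(i)} If $v$ lies in a regular cell and $p$ is a parent of $v$, then $S(p)\subset\down S(v)$.

\emph{(ii)} If $v$ lies in a regular cell, then $S(v)$ has a greatest element $\pi(v)$ with respect to $\preceq$.

\emph{(iii)} For each $y$-site $w$, the $x$-sites $v$ in regular cells with $\pi(v)=w$ have total dimension at most $\dim w$.
\end{lemma}

\begin{proof}
Each argument below uses \eqref{eq:factor} only within a distance from one regular cell that is bounded independently of $R_1$. We take $R_1$ so large that all these identities are available.

Ad (i): Apply Lemma~\ref{lem:obs}(ii) with $c$ equal to the least height of an $x$-site within distance $2R+1$ of $v$. Up to translation there are finitely many such relations, so their ranges are bounded. Since the $K_v$ are independent, we may substitute $x=K(y)$ without making a denominator vanish identically. By \eqref{eq:factor}, $dK_p$ is then a combination of the $d\tilde D^iK_v$ and of forms $dK_{v'}$ with $v'$ farther than $2R+1$ from $v$. The functions $\tilde D^iK_v$ depend only on $\down S(v)$, and these $K_{v'}$ do not depend on any site of $S(p)$. This proves (i). The argument applies to all $v$ within any prescribed distance of the regular cell.

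For the other claims we duplicate $y$-sites. Put $b=|B_{2R}|$ and $k=\tilde nb+1$. Let $X$ be a set of $x$-sites within distance $2R$ of a regular cell. Let $Y=\down Y$ be a set of $y$-sites which contains $S(v)$ for all $v\in X$, and let $W$ consist of one or two maximal elements of $Y$. Replace each $y_w$, $w\in W$, by $k$ independent variables $y_w^{(1)},\dots,y_w^{(k)}$. No site of $Y$ has a parent in $W$. Thus $\tilde D$ extends to the new variables if we let each copy obey the equation of $y_w$.

For $v\in\down X$, a \emph{copy} of $v$ is a choice of one index for each site of $W\cap S(v)$. It determines a copy of the function $K_v$. By (i) and the maximality of the elements of $W$, a parent $p$ of $v$ satisfies $S(p)\subset Y$ and $W\cap S(p)\subset W\cap S(v)$. So each copy of $v$ has well-defined copies of its parents, and the copies satisfy \eqref{eq:factor}.

\emph{Claim: the copies of the functions $K_v$, $v\in X$, are independent.}

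Let $X_i$ be the set of copies of all sites which lie at most $i$ parent steps below $X$. Let $\delta_i$ be $\dim X_i$ minus the generic rank of the corresponding functions. The sequence $\delta_i$ is nondecreasing. The copies in which all indices equal $1$ are independent, and only the sites within distance $R$ of $W$ have further copies. Hence $\delta_i\le2nbk^2$, and $\delta_i=\delta_{i+1}$ for some $i\le2nbk^2$. In particular, only ancestors of bounded depth are needed.

Regard $X_i$ as the inner sites of an assembly with input sites $X_{i+1}\setminus X_i$. Near a generic point, the functions of $X_i$ have a submanifold $Z$ as their image. Since $\delta_i=\delta_{i+1}$, the image of the functions of $X_{i+1}$ is locally $Z\times O$ with $O$ open. By \eqref{eq:factor}, the vector field of the assembly is tangent to $Z$.

Generic points of this image are admissible. Indeed, each $f_v$ is a copy of a nonzero function. Two copies of the same site give different functions, because they depend on different variables. Copies of two different sites give different functions too, as one sees by setting $y_w^{(1)}=\dots=y_w^{(k)}$. Lemma~\ref{lem:assembly}(ii) now gives $\delta_i=0$. So $\delta_0=0$, which is the claim.

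Ad (ii): The set $S(v)$ is nonempty because $K_v$ is not constant. Suppose it has two maximal elements. Let these form $W$, and take $X=\{v\}$ and $Y=\down S(v)$. We get $k^2$ independent copies of $K_v$ which depend on at most $k\tilde nb<k^2$ variables. This is impossible.

Ad (iii): Let $X$ be the set in question, $Y=\down\{w\}$ and $W=\{w\}$. The claim gives $k\dim X\le k\dim w+\tilde nb$. Hence $\dim X\le\dim w$.
\end{proof}

A $y$-site $w$ is \emph{matched} if all cells within distance $R$ of it are regular, there is exactly one $v$ with $\pi(v)=w$, and $\dim v=\dim w$. A cell is \emph{good} if all $y$-sites within distance $R_2$ of it are matched, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
If $R_2$ is large enough, then every $x$-site $v$ within distance $2$ of a good cell has the following properties.

\emph{(i)} $S(v)=\{\pi(v)\}$, and the Jacobian of $K_v$ is invertible at generic points.

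\emph{(ii)} $\pi$ maps the parents of $v$ bijectively onto the parents of $\pi(v)$.

\emph{(iii)} $\pi(v)$ lies in the same cell as $v$.
\end{lemma}

\begin{proof}
Again all sites in the proof have bounded distance from the good cell. We take $R_2$ so large that on these sites $\pi$ is defined, injective and preserves dimensions. By Lemma~\ref{lem:regular}(i), a parent $p$ of $v$ then satisfies $\pi(p)\prec\pi(v)$.

Ad (i): Let $p$ be a parent of $v$ and put $w=\pi(v)$. We first show that
\begin{equation}\label{eq:supp}
\text{every }q\in S(p)\setminus S(v)\text{ is a parent of }w.
\end{equation}
Suppose that $q$ is not. At a generic point, vary a coordinate $s$ of $y_w$ on which $K_v$ depends and a coordinate $s'$ of $y_q$ on which $K_p$ depends. The function $K_v$ does not depend on $s'$, and the functions of the parents of $v$ do not depend on $s$. So the right side of \eqref{eq:factor} has the form considered in Lemma~\ref{lem:local}(ii). The left side is
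\[
\sum_{w'\in S(v)}\frac{\partial K_v}{\partial y_{w'}}\,g_{w'} ,
\]
where $g_{w'}$ is the right hand side at the site $w'$. The first factors and $g_w$ do not depend on $s'$. For $w'\prec w$, the factor $g_{w'}$ does not depend on $s$. Thus the left side is a finite sum of products. This contradiction proves \eqref{eq:supp}.

Now suppose that $q\in S(v)$ and $q\prec\pi(v)$. Follow a path $v=v_0,v_1,v_2,\dots$ in which each site is a parent of the next. The heights grow by at least $\min\tau$ in each step. So after a bounded number of steps there is a first $i$ with $q\notin S(v_i)$. By \eqref{eq:supp}, $q$ is a parent of $\pi(v_i)$. But also $q\prec\pi(v)\prec\pi(v_i)$, so $\tilde\Sigma$ has a shortcut. Therefore $S(v)=\{\pi(v)\}$. The Jacobian of $K_v$ is square, and it is generically invertible by independence.

Ad (ii): Equation \eqref{eq:factor} now reads
\begin{equation}\label{eq:sitewise}
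K_v'(y_w)\,g_w=f_{j(v)}\big(K_v(y_w),(K_p(y_{\pi(p)}))_{p}\big),\qquad w=\pi(v).
\end{equation}
Apart from $w$, the left side depends exactly on the parents of $w$. The right side depends exactly on the sites $\pi(p)$.

Ad (iii): By \eqref{eq:trace} and freeness, the first component of $K_{(1,\theta)}$ is $\mu(y_{(1,\theta)})$. It is not constant, so $\pi(1,\theta)=(1,\theta)$. Let $\theta$ and $\theta'$ be the cells of $v$ and $\pi(v)$. By (ii), $\pi$ maps a short path from $v$ to $(1,\theta)$ to a path from $\pi(v)$ to $(1,\theta)$. So $\theta'\le\theta$ by \eqref{eq:cell}. Conversely, a short path from $\pi(v)$ to $(1,\theta')$ can be lifted by (ii), starting from its end. The lift begins at $v$ because $\pi$ is injective. So $\theta\le\theta'$.
\end{proof}

\subsection{Absence of bad cells}

The next lemma shows that the number of bad cells in a ball is controlled by the number near its boundary. In a group of polynomial growth this leaves no room for them.

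\begin{lemma}\label{lem:nobad}
If $\rho_*$ is large enough, independently of $J$, then the cell $0$ is good.
\end{lemma}

\begin{proof}
Let $\beta(\rho)$ be the number of bad cells in $B_\rho$, and put $R_3=R_1+R_2+2R$. For $R_3\le\rho\le\rho_*-2R_3$ let
\[
e=\beta(\rho+R_3)-\beta(\rho-R_3)
\]
be the number of bad cells in the shell around the boundary of $B_\rho$. The constants in the symbol $O(e)$ will not depend on $\rho$, $\rho_*$ or $J$.

Let $W$ be the set of $y$-sites in $B_\rho$. By Lemma~\ref{lem:good}, an $x$-site $v$ in $B_\rho$ satisfies $S(v)\subset W$ unless it lies in a bad cell of the shell. The $K_v$ are independent on $M$ and $\tilde n=n$. Hence $\Delta(W)\le ne$. By superadditivity, there are at most $ne$ irregular cells in $B_{\rho-R_1}$ whose balls of radius $R_1$ are pairwise disjoint. Irregular cells in the shell are bad. So $B_{\rho+R}$ contains $O(e)$ irregular cells.

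For $w\in W$, let $X_w$ be the set of $x$-sites $v$ in regular cells of $B_\rho$ with $\pi(v)=w$. These disjoint sets cover all but $O(e)$ of the $x$-sites in $B_\rho$. Therefore
\[
\sum_{w\in W}(\dim w-\dim X_w)=O(e).
\]
The terms are nonnegative by Lemma~\ref{lem:regular}(iii), so all but $O(e)$ of them vanish. In particular, only $O(e)$ of the sets $X_w$ are empty. Next, $\tilde N\ge N$ gives
\[
\sum_{w\in W}(|X_w|-1)\le0 .
\]
So only $O(e)$ of the sets $X_w$ have more than one element. If $|X_w|=1$ and $\dim X_w=\dim w$, then $w$ has no further preimage under $\pi$, again by Lemma~\ref{lem:regular}(iii). We conclude that all but $O(e)$ sites of $W$ are matched.

It follows that $\beta(\rho-R_3)\le ce$ with a constant $c$, that is,
\[
\beta(\rho+R_3)\ge(1+1/c)\,\beta(\rho-R_3).
\]
If the cell $0$ were bad, we would get $|B_{2iR_3}|\ge(1+1/c)^i$ whenever $(2i+1)R_3\le\rho_*$. For large $\rho_*$ this contradicts polynomial growth.
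\end{proof}

\subsection{Continuation along the solution}

We now fix $\rho_*$ as in Lemma~\ref{lem:nobad}. There is a time $T_0$ such that the above construction applies to a subinterval of every interval in $(T_0,\infty)$. So far the correspondence $\pi$ might change from one subinterval to another. We show that it does not.

Let $z_j(t)=(\hat x_j(t),\hat u_j(t))$ be the argument of $f_j$ at the site $(j,0)$. Let $\tilde z_k(t)=(\hat y_k(t),\tilde u_k(t))$ be the argument of $g_k$ at the site $(k,0)$. A \emph{chart} for the node $k$ at time $t$ consists of a node $j$ and an analytic germ $H(y,\tilde u)=(h(y),U(\tilde u))$ at $\tilde z_k(t)$ with the following properties.

(a) $h$ is a diffeomorphism, $U$ acts between spaces of equal dimension, $\det U'\not\equiv0$, and $h'g_k=f_j\circ H$.

(b) $H(\tilde z_k(t'))=z_j(t')$ for all $t'$ near $t$.

At a given point there is at most one pair $(j,H)$ with property (a). Indeed, two such germs are both invertible at some nearby point, and there Lemma~\ref{lem:local}(iii) applies to the composition of one with the inverse of the other.

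\begin{lemma}\label{lem:chart}
Every node $k$ of $\tilde\Sigma$ has a chart at every time $t>T_0$. The node $j$ does not depend on $t$, and the germs $H$ are analytic continuations of one another.
\end{lemma}

\begin{proof}
The set $G$ of times with a chart is open. It is dense by Lemmas~\ref{lem:good} and \ref{lem:nobad}. Indeed, \eqref{eq:sitewise} provides a chart whenever $K_v'$ is invertible at $y_w(t)$, and by freeness this holds for a dense set of $t\in J$. By uniqueness, on each component of $G$ the node $j$ is constant and the germs $(h^t,U^t)$ continue one another. It remains to show that an endpoint $t_1\in(T_0,\infty)$ of a component belongs to $G$.

Let $\Phi^{t,t'}$ and $\Psi^{t,t'}$ be the evolution maps of the ordinary differential equations $\dot x=f_j(x,\hat u_j(t))$ and $\dot y=g_k(y,\tilde u_k(t))$. Near the solutions $\hat x_j$ and $\hat y_k$ they are analytic diffeomorphisms. By (a) and (b),
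\[
h^t=\Phi^{t,t'}\circ h^{t'}\circ\Psi^{t',t}
\]
for nearby $t,t'$ in the component, and then by composition for all $t,t'$ in it. Fix $t'$. For $t$ near $t_1$ the right side is a diffeomorphism on a fixed ball $O$ around $\hat y_k(t_1)$. Since the germs continue one another, they are the germs of a single diffeomorphism $h$ on $O$.

To extend $U$, we use Lemma~\ref{lem:local}(i). It provides finitely many points $y^i\in O$ such that
\[
E(u)=\big(f_j(h(y^i),u)\big)_i
\]
is an immersion at $\hat u_j(t_1)$. Let $E^-$ be a local analytic left inverse, and put $\tilde E(\tilde u)=(h'(y^i)g_k(y^i,\tilde u))_i$. For $t$ in the component and near $t_1$ we have $E\circ U^t=\tilde E$. By continuity, $\tilde E(\tilde u_k(t_1))=E(\hat u_j(t_1))$. So $U=E^-\circ\tilde E$ is analytic near $\tilde u_k(t_1)$, and it extends the germs $U^t$.

By the identity theorem, $H=(h,U)$ has property (a) near $\tilde z_k(t_1)$. By uniqueness it gives the chart at all times of $G$ near $t_1$, on both sides. Since $G$ is dense, (b) holds near $t_1$. Hence $t_1\in G$.
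\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take one late interval $J$ on which the cell $0$ is good. The map $\pi$ is injective on this cell and preserves dimensions. Since $\tilde n=n$, it is a bijection between the nodes of the two networks. We relabel so that it is the identity. By Lemma~\ref{lem:chart}, the charts of the node $j$ of $\tilde\Sigma$ then refer to the node $j$ of $\Sigma$ at all times. We denote their first components by $h_j^t$.

Let $p=(s(\ell),-\hat\tau(\ell))$ be a parent of $(j,0)$. By Lemma~\ref{lem:good}, $\pi(p)=(k,-\hat\tau(\ell))$ for some $k$. For generic $t\in J$, the function $K_p$ belongs to a chart for $k$ at time $t-\hat\tau(\ell)$ which refers to the node $s(\ell)$. Thus $k=s(\ell)$. By Lemma~\ref{lem:good}(ii), the links of the two networks therefore correspond bijectively, with equal sources, targets and normalized delays. This is \eqref{eq:ctt} with $\eta_j=\tilde d_j-d_j$.

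Equation \eqref{eq:sitewise} is the identity \eqref{eq:conj} for the germs $h_j^t$ and $h_{s(\ell)}^{t_\ell}$ with $t_\ell=t-\hat\tau(\ell)$. By analytic continuation it persists when $t$ and the $t_\ell$ vary independently in $(T_0,\infty)$. If $\hat y_j(t)=\hat y_j(t')$, then $h_j^t$ and $h_j^{t'}$ satisfy (a) at the same point with the same $U$. So they coincide. The germs thus depend only on the point of the curve, and over a compact time interval they fit together to a map $h_j$ on a neighborhood of it. Finally, (b) says that $h_j(\hat y_j(t))=\hat x_j(t)$, which is $h_j(y_j(t))=x_j(t+\eta_j)$.
\end{proof}

\section{Genericity of the hypotheses}\label{sec:gen}

Fix a graph, a partition into groups, arbitrary analytic terms $f_A^0$ and $\varepsilon>0$. Consider the perturbations
\begin{equation}\label{eq:pert}
f_A(z)=f_A^0(z)+\varepsilon e^{-|z|^2}\sum_\nu c_{A,\nu}\frac{z^\nu}{\nu!},
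\end{equation}
where $\nu$ runs over all multi-indices and all entries of the vectors $c_{A,\nu}$ lie in $[-1,1]$. The perturbations and their first derivatives are uniformly of size $O(\varepsilon)$. We give the space of parameters $c$ the product topology and the uniform product measure.

\begin{theorem}\label{thm:gen}
\emph{(i)} The parameters for which \eqref{eq:pert} is generic form a residual set of full measure.

\emph{(ii)} The rough histories form a residual subset of $C([-r,0];\R^n)$.
\end{theorem}

\begin{proof}
Ad (i): Fix groups $A_1,\dots,A_b$, not necessarily distinct, and a compact set of tuples $z=(z_1,\dots,z_b)$ for which the pairs $(A_i,z_i)$ are distinct. Let $m$ be the number of coordinates of $z$. Fix also a list of $a$ Taylor coefficients at these pairs, and an algebraic set $V\subset\R^a$, defined over $\Q$, of dimension less than $a-m$.

The set of those $c$ for which the list lies in $V$ for some $z$ is closed. To see that it is a null set, freeze the $c_{A,\nu}$ with $|\nu|$ above a sufficiently large bound. By Hermite interpolation, the map from the remaining parameters and $z$ to the list is a submersion. So the preimage of $V$ is a finite union of manifolds of codimension greater than $m$, and its projection to the parameters is null. Fubini's theorem gives the assertion. A closed null set is nowhere dense, and countably many such sets cover all choices. Outside their union all defects are at most the respective $m$.

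Ad (ii): Fix $a$, the indices $i_0,\dots,i_a$ and an integer $m$. Consider the histories which satisfy \eqref{eq:rough} on $[0,1/m]$ with $\Lambda=m$ for some $\theta_0,\dots,\theta_a\in[-r,-1/m]$, where $|\theta_k-\theta_0|\ge1/m$ whenever $k\ge1$ and $i_k=i_0$. They form a closed set, and countably many such sets cover the histories which are not rough. It suffices to approximate any smooth history by histories outside this set.

Choose a finite set $P\subset(-r,0)$ whose nonzero differences are all distinct, and which has at least $a+1$ points in the middle third of every subinterval of length $1/m$. At each point of $P$, add to the component $i_0$ a tent of height $\sqrt\delta$ and half-width $\delta$. Let $\delta$ be small and let any admissible $\theta_k$ be given. For each $k\ge1$ with $i_k=i_0$, there is at most one $p\in P$ for which $p+\theta_k-\theta_0$ lies within $2\delta$ of $P$. Hence there is an interval of length $\delta$ in $[0,1/m]$ on which $\varphi_0$ runs through one side of a tent while no other $\varphi_k$ meets a tent. At its endpoints the left side of \eqref{eq:rough} is $\sqrt\delta+O(\delta)$ and the right side is $O(\delta)$, uniformly in the $\theta_k$. So \eqref{eq:rough} fails.
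\end{proof}

\section{Conclusion}

In this article we have shown that, for generic strongly connected networks with nonresonant delays, the componentwise timeshift is the only way to change the delays without changing the timetraces of a node. The graph cannot be changed at all. One scalar timetrace already determines the dimension of the network, the number and the dimensions of its hidden nodes, the links between them, the delay sums along all cycles, and the nonlinearities up to coordinates in the nodes. Together with \cite{LPK}, this identifies the cycle space dimension as the exact number of delay parameters which can be observed.

For the fitting of delay models to data, the result separates two kinds of parameters. The individual delays on links to and from hidden nodes cannot be inferred, whereas their cycle sums can in principle. It also supports the common practice of selecting a model of least dimension which reproduces the data.

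Our theorem is a uniqueness statement for exact data, and it gives no estimate of the sensitivity to noise. It covers almost all small perturbations of models such as Hopfield networks, but not these special models themselves. It also relies on the information which a rough history leaves in the solution, through Lemma~\ref{lem:free}. We have not proved an analogous statement for data taken on a chaotic attractor. This question, and the classification for resonant delays, remain open.

\end{document}
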